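# Wigner negativity sets the range of single-shot joint estimation of position and momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint estimation of a position shift and a momentum shift from a single use of an oscillator. Mixtures of Gaussian states have an error floor in this setting, however large their quantum Fisher information. By contrast, a probe and a measurement with nonnegative Wigner functions reach the optimal precision at fixed energy throughout the interior of a region of area $\pi\hbar$, half a Planck cell. We prove that enlarging this region requires negativity in both the probe and the measurement. For $n$ modes, the volume resolved with arbitrarily high precision is at most $(\pi\hbar)^n$ times the $L^1$ norm of the Wigner function. This bound is tight for every value of the norm between $1$ and $2^n$. It gives the Wigner logarithmic negativity an exact meaning as the cost of sensing random displacements on many modes.

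*Introduction—* Position and momentum do not commute, yet shifts of both can be estimated together. Frigerio, Paris, Lopetegui and Walschaers [1] showed that non-Gaussian probes make the quantum Fisher information (QFI) arbitrarily large for both shifts, with vanishing incompatibility. They found that Fock states are optimal at fixed energy and that even mixtures of squeezed states give an advantage. They concluded that Wigner negativity is neither necessary nor sufficient for it. These statements are local: they concern many repetitions of an almost known displacement. The attainable local bounds for pure probes are also known [2,3].

If the displacement acts only once, one must also ask over what *range* the precision holds. Duivenvoorden, Terhal and Weigand [4] showed that a grid state [5] resolves a square of area $2\pi$ (we set $\hbar=1$) with vanishing error. Later work addressed postselection [6], stabilized grids [7], an implementation with trapped ions [8], and the extension of the range by repeated readings [9]. The grid sensor of Ref. [4] is strongly Wigner negative. To our knowledge, it has remained open whether this negativity is needed and what it provides.

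Here we answer both questions. We first show that the optimal local precision can be reached in one shot, over a fixed region, without any negativity. We then prove our main result, a sharp inequality between range and negativity that holds for every probe, energy and measurement. Proofs are in the Supplementary Material.

*Single-shot estimation with mixtures of Gaussian states—* A probe $\rho$ of $n$ modes is displaced once by an unknown $\alpha\in\mathbb R^{2n}$ and becomes $\rho^{(\alpha)}=D(\alpha)\rho D(\alpha)^\dagger$. An arbitrary POVM $M$ returns an estimate $\tilde\alpha$. The probe may be entangled across the $n$ modes, but not with an undisplaced reference. The vacuum has variance $1/2$ in each quadrature. Given a prior density $\mathsf p$, we write $\epsilon^2=\mathbb E|\tilde\alpha-\alpha|^2$.

Take $n=1$ and a smooth prior with $J=\int|\nabla\mathsf p|^2/\mathsf p<\infty$. A Gaussian state with covariance matrix $\Gamma$ has QFI matrix $\Gamma^{-1}$ [1]. Since $\det\Gamma\ge1/4$, its QFI is at most $2$ in some direction. The van Trees inequality [10] in that direction gives

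$$\epsilon^2\ \ge\ \frac1{2+J}.\tag{1}$$

For a fixed measurement the error is linear in the probe, so Eq. (1) holds for every mixture of Gaussian states. In particular, the mixture of squeezed states of Ref. [1] cannot give arbitrarily high precision in one shot.

*Optimal precision at fixed energy without negativity—* For $0<t<1$ let $c=\sqrt{1-t^2}$. Consider the standard finite-energy grid wavefunctions [5,11]

$$\psi_\mu(x)=\sum_{k\equiv\mu\ (\mathrm{mod}\ 2)}e^{-\pi tk^2/2}\,e^{-(x-ck\sqrt\pi)^2/2t},\qquad \mu=0,1,$$

and their mixtures

$$\rho_{q,t}\ \propto\ (1-q)|\psi_0\rangle\langle\psi_0|+q|\psi_1\rangle\langle\psi_1|,\qquad 0\le q\le\tfrac12 .\tag{2}$$

The sign structure of grid-state Wigner functions is well studied [11,12]. At $q=1/2$ the negative peaks cancel exactly. We measure the commuting observables $\hat x \bmod\sqrt\pi$ and $\hat p\bmod\sqrt\pi$, and take the outcome in $[-\sqrt\pi/2,\sqrt\pi/2)^2$ as the estimate.

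**Theorem 1.** *Let $E>0$, $t=1/(2E+1)$ and $v=(\sqrt{E+1}-\sqrt E)^2$. The probe $\rho_{1/2,t}$ has mean photon number at most $E$. Both the probe and the measurement have nonnegative Wigner functions. For every $d>0$ and every $\alpha$ with $|\alpha_1|,|\alpha_2|\le\sqrt\pi/2-d$,*

$$\mathbb E_\alpha|\tilde\alpha-\alpha|^2\ \le\ 2v+4\pi e^{-d^2/2v}.\tag{3}$$

*No locally unbiased scheme with at most $E$ photons on average in the displaced mode has error below $2v$, even with an entangled reference.*

The benchmark $2v=(2E+1)^{-1}+O(E^{-3})$ is the attainable local bound of Fock states [2,3] and of two-mode squeezed vacuum [13]. Equation (3) reaches it, up to an exponentially small term, in one shot and without knowing $\alpha$ beforehand. Biased estimators can gain at most a relative $O(1/E)$, since the van Trees inequality gives $\epsilon^2\ge4/(8E+4+J)$ for every scheme.

Takagi and Zhuang [14] asked for tasks in which Wigner-positive states outperform all mixtures of Gaussian states. Convexity guarantees that some discrimination task of this kind exists [15]. Equations (1) and (3) provide a natural sensing task in which the advantage is unbounded.

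*Wigner negativity as a resource—* The square in Theorem 1 has area $\pi$, half that of the sensor in Ref. [4]. We now show that this loss is unavoidable.

Let $\mathcal N(\rho)=\int|W_\rho|\ge1$, so that $\ln\mathcal N(\rho)$ is the Wigner logarithmic negativity [16]. For a POVM with countably many elements, consider real functions $m_i$ such that $\mathrm{Tr}[M_i\varrho]=\int m_iW_\varrho$ for all states $\varrho$ with integrable Wigner function. Let $\mathcal N(M)$ be the infimum of $\sup_z\sum_i|m_i(z)|$ over such functions, or $\infty$ if there are none. For continuous outcomes, take the supremum over countable coarse-grainings. Both quantities equal $1$ in the Wigner-positive case. Set

$$\mathcal N=\min\{\mathcal N(\rho),\mathcal N(M)\}.$$

**Theorem 2.** *The following hold for every $n$-mode probe and every measurement.*

*(i) If $\Omega$ is a measurable subset of a ball of radius $R$ and $\delta>0$, then*

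$$\int_\Omega\mathbb P_\alpha\big(|\tilde\alpha-\alpha|\le\delta\big)\,d\alpha\ \le\ \pi^n\,\mathcal N\,\exp\!\Big\{3\big[n\delta^2(R+\delta)^2\big]^{1/3}\Big\}.\tag{4}$$

*(ii) If the prior has differential entropy $h$ and total variance $V<\infty$, then*

$$h\ \le\ n\ln\pi+\ln\mathcal N+3\,(nV\epsilon^2)^{1/3}.\tag{5}$$

Neither bound involves the energy. Suppose that the probe *or* the measurement is Wigner positive. Then vanishing error is impossible on any set of volume above $\pi^n$, whatever its shape. For one mode and a prior with $h>\ln\pi$, Eq. (5) gives the floor $\epsilon^2\ge(h-\ln\pi)^3/(27V)$.

The idea of the proof is to write the probe as a combination, weighted by $W_\rho$, of operators with very narrow Gaussian Wigner functions. These operators are not positive. Their absolute values are multiples of very hot thermal states, which hardly change under a bounded displacement. A single operator of small trace therefore dominates all the hypotheses at once.

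To show that the bound is sharp, define the largest volume resolved with a given negativity,

$$\mathcal A_n(\nu)=\sup_{\Omega\ \mathrm{bounded}}\ \lim_{\delta\to0}\ \sup_{\mathcal N(\rho)\le\nu,\ M}\ \int_\Omega\mathbb P_\alpha\big(|\tilde\alpha-\alpha|\le\delta\big)\,d\alpha .$$

**Theorem 3.** *For all $n$ and all $1\le\nu\le2^n$,*

$$\mathcal A_n(\nu)=\pi^n\nu.\tag{6}$$

The optimal probes are products of the states in Eq. (2). For one mode they have $\mathcal N(\rho)\le2-2q$, and they succeed with probability tending to $1-q$ on a rectangle of area $2\pi$. At $q=0$ we recover, up to squeezing, the sensor of Ref. [4]. Its negativity $\mathcal N(\rho)\to2$ is thus the least with which any probe can resolve a full Planck cell.

A related recent result certifies negativity from two values of the characteristic function [17]. Theorem 2 differs in assuming no lattice and no particular readout, and in bounding the amount of negativity.

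*Beyond a single mode—* Suppose now that each of $n$ modes receives an independent displacement. All are drawn from one density on $\mathbb R^2$, with finite variance and finite entropy $h_1$. Call a sequence of schemes *faithful* if $\epsilon^2/n\to0$.

**Theorem 4.** *If $h_1<\ln2\pi$, then*

$$\inf_{\text{faithful}}\ \liminf_{n\to\infty}\ \frac1n\ln\mathcal N(\rho_n)=\max\{0,\ h_1-\ln\pi\}.\tag{7}$$

*If $h_1<\ln\pi$, there is a faithful sequence whose probes and measurements are all Wigner positive.*

For Gaussian displacements of variance $\sigma^2$ per quadrature, $h_1=\ln(2\pi e\sigma^2)$. Wigner-positive sensing therefore has the sharp threshold $\sigma^2=1/(2e)$. Between $1/(2e)$ and $1/e$, the cost is exactly $\ln(2e\sigma^2)$ of logarithmic negativity per mode.

*Conclusions and outlooks—* We have strengthened the local result of Ref. [1] to a single-shot, global one, and separated the resources involved. Arbitrarily high precision on one mode requires a probe that is not a mixture of Gaussian states. Optimal precision requires no Wigner negativity. Range beyond half a Planck cell per mode requires negativity in both probe and readout, and Eqs. (6) and (7) give its exact cost in the probe.

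Our constructions are noiseless, and Theorems 3 and 4 allow unbounded energy. We do not claim that the correction terms in Eqs. (4) and (5) are optimal, or that the bounds are tight for $\nu>2^n$. The trade-off at fixed energy and in the presence of loss remains open.

---

# Supplementary Material

## I. Phase-space preliminaries

Write $A^{(z)}=D(z)AD(z)^\dagger$, so that $(A^{(y)})^{(z)}=A^{(y+z)}$. For trace-class operators we use the standard identities

$$\mathrm{Tr}[AB]=(2\pi)^n\!\int W_AW_B,\qquad (2\pi)^{-n}\!\int A^{(z)}dz=\mathrm{Tr}[A]\,\mathbb 1,\tag{S1}$$

the second in the weak sense.

Let $\gamma_s(z)=(2\pi s)^{-n}e^{-|z|^2/2s}$. For every $s>0$, this is the Wigner function of the trace-class operator [18]

$$\tau_s=\bigg[\frac1{s+\frac12}\sum_{k\ge0}\Big(\frac{s-\frac12}{s+\frac12}\Big)^k|k\rangle\langle k|\bigg]^{\otimes n}.$$

For $s\ge1/2$ it is a thermal state. For $s<1/2$ its eigenvalues alternate in sign, and taking their absolute values gives

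$$|\tau_s|=(2s)^{-n}\,\tau_{1/(4s)}.\tag{S2}$$

Trace norms of such Gaussian operators also underlie the Holevo–Werner capacity bound [19].

**Lemma 1.** *For $0<s<1/2$, $u>0$, $w=1/(4s)$ and all $y\in\mathbb R^{2n}$,*

$$e^{-|y|^2/2u}\,|\tau_s|^{(y)}\ \le\ (2s)^{-n}(1+4su)^n\,\tau_{w+u}.\tag{S3}$$

Given Eq. (S2), this is a case of the Gaussian max-relative entropy formula [20]. We include a direct proof.

*Proof.* Inequalities between positive operators tensorize, so take $n=1$. Write $\tau_w=(1-g)g^{\hat n}$ and $\tau_{w+u}=(1-g')g'^{\,\hat n}$. Here $1-g=(w+\frac12)^{-1}$, $0<g<g'<1$, and $g'-g=u(1-g)(1-g')$.

Let $b=(y_1+iy_2)/\sqrt2$. Between the vectors $e^{\zeta\hat a^\dagger}|0\rangle$ and $e^{\zeta'\hat a^\dagger}|0\rangle$, the operator $g'^{\,\hat n}$ has kernel $e^{g'\bar\zeta\zeta'}$. The positive operator $(g^{\hat n})^{(y)}$ has kernel

$$K(\zeta,\zeta')=\exp\big[g\bar\zeta\zeta'+(1-g)(b\bar\zeta+\bar b\zeta'-|b|^2)\big].$$

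Put $b'=(1-g)b/(g'-g)$. Completing the square shows that $e^{|b|^2/u}g'^{\,\hat n}-(g^{\hat n})^{(y)}$ has kernel

$$K(\zeta,\zeta')\Big\{\exp\big[(g'-g)\,\overline{(\zeta-b')}\,(\zeta'-b')\big]-1\Big\}.$$

The factor in braces is a positive semidefinite kernel, as its power series shows. By the Schur product theorem, so is the whole expression. Coherent vectors span a dense subspace, and hence

$$\tau_w^{(y)}\le\frac{1-g}{1-g'}\,e^{|y|^2/2u}\,\tau_{w+u}.$$

Finally, $(1-g)/(1-g')=1+u/(w+\frac12)\le1+4su$. Equation (S2) completes the proof. ∎

## II. Negativity bounds the range of every sensor

**Lemma 2.** *For $0<s<1/2$ and $u>0$, let*

$$F(\alpha,\tilde\alpha)=\exp\Big(-\frac{|\tilde\alpha-\alpha|^2}{2s}-\frac{|\tilde\alpha|^2}{2u}\Big).$$

*Then*

$$I:=\int\mathbb E_\alpha[F]\,d\alpha\ \le\ \pi^n(1+4su)^n\,\mathcal N.\tag{S4}$$

*Proof.* Round the estimate to finer and finer grids and apply Fatou's lemma. It then suffices to treat a countable POVM $\{M_i\}$ with estimates $y_i$. With $\bar\rho=\int\gamma_s(\beta)\rho^{(\beta)}d\beta$, we have

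$$I=(2\pi s)^n\sum_ie^{-|y_i|^2/2u}\,\mathrm{Tr}\big[M_i\,\bar\rho^{(y_i)}\big].\tag{S5}$$

Suppose first that $\mathcal N(\rho)<\infty$. Then $\bar\rho=\int W_\rho(z)\,\tau_s^{(z)}dz$, because both sides are trace class and have Wigner function $W_\rho*\gamma_s$. Since $W_\rho(z)\tau_s\le|W_\rho(z)|\,|\tau_s|$, Lemma 1 gives, for every $i$,

$$(2\pi s)^ne^{-|y_i|^2/2u}\,\bar\rho^{(y_i)}\ \le\ \pi^n(1+4su)^n\int|W_\rho(z)|\,\tau_{w+u}^{(z)}\,dz .$$

The right side does not depend on $i$, and its trace is $\pi^n(1+4su)^n\mathcal N(\rho)$. Inserting this in Eq. (S5) and using $\sum_iM_i=\mathbb 1$ proves the bound with $\mathcal N(\rho)$.

Suppose next that $\mathcal N(M)<\infty$, with $\rho$ arbitrary. By Eq. (S1), the state $\bar\rho^{(y_i)}$ has Wigner function

$$W_i(z)=(2\pi)^{-n}\,\mathrm{Tr}\big[\rho\,\tau_s^{(z-y_i)}\big].$$

Lemma 1, with $y=-y_i$, gives

$$(2\pi s)^ne^{-|y_i|^2/2u}\,|W_i(z)|\ \le\ \pi^n(1+4su)^n\,P(z),$$

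where $P(z)=(2\pi)^{-n}\mathrm{Tr}[\rho\,\tau_{w+u}^{(z)}]$ is a probability density by Eq. (S1). In particular $W_i$ is integrable, so $\mathrm{Tr}[M_i\bar\rho^{(y_i)}]=\int m_iW_i$. Equation (S5) yields

$$I\le\pi^n(1+4su)^n\int P(z)\sum_i|m_i(z)|\,dz,$$

which proves the bound with $\mathcal N(M)$. ∎

*Proof of Theorem 2.* A known displacement of the probe does not change $\mathcal N$. We may therefore centre the ball, or the prior, at the origin.

For (i), let $H$ be the logarithm of the left side of Eq. (4). Set $X=\delta^2$ and $Y=(R+\delta)^2$. If $\alpha\in\Omega$ and $|\tilde\alpha-\alpha|\le\delta$, then $F\ge e^{-X/2s-Y/2u}$. Hence

$$\ln I\ \ge\ H-\frac X{2s}-\frac Y{2u}.\tag{S6}$$

For (ii), set $H=h$, $X=\epsilon^2$ and $Y=V$. (If $\epsilon=0$, use any $X>0$ and let $X\to0$ at the end.) Replace the estimate by the posterior mean. This increases neither the error nor $\mathcal N(M)$, and it ensures $\mathbb E|\tilde\alpha|^2\le V$. Since $I\ge\mathbb E[F/\mathsf p(\alpha)]$, Jensen's inequality gives Eq. (S6) again.

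In both cases Lemma 2 now implies

$$H\le n\ln\pi+\ln\mathcal N+\frac X{2s}+\frac Y{2u}+4nsu .$$

Let $T=(nXY)^{1/3}$, $s=X/2T$ and $u=Y/2T$. Each of the last three terms equals $T$. This proves the theorem when $T>X$, which is the condition $s<1/2$.

If $T\le X$, then $nXY=T^3\le XT^2$, so $T\ge\sqrt{nY}$. The volume of a ball in case (i), and the Gaussian maximum-entropy bound in case (ii), give $H\le n\ln(\pi eY/n)$. Since $\ln(ex)\le2\sqrt x$,

$$H\le n\ln\pi+2\sqrt{nY}\le n\ln\pi+3T .$$

As $\mathcal N\ge1$, the theorem holds in this case too. ∎

## III. Grid states with tunable negativity

**Lemma 3.** *Let $\lambda_{mj}=(m\sqrt\pi,\ j\sqrt\pi/2)$ for $m,j\in\mathbb Z$. The Wigner function of $\rho_{q,t}$ is*

$$W(z)=\frac1Z\sum_{m,j}\omega_{mj}\,e^{-t|\lambda_{mj}|^2}\gamma_{t/2}(z-c\lambda_{mj}),\tag{S7}$$

*where $\omega_{mj}=1$ for even $j$ and $\omega_{mj}=(1-2q)(-1)^m$ for odd $j$. Moreover $\mathcal N(\rho_{q,t})\le2-2q$.*

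*As $t\to0$, the distances of $\hat x$ and of $\hat p$ from $\sqrt\pi\,\mathbb Z$ tend to zero in probability. The multiple of $\sqrt\pi$ nearest to $\hat x$ is even with probability tending to $1-q$.*

*Proof.* Expand $|\psi_\mu\rangle\langle\psi_\mu|$ in pairs of peaks $k=m+r$ and $l=m-r$, where $r\equiv\mu+m\pmod 2$. Up to a common constant, each pair contributes

$$e^{-\pi t(m^2+r^2)}\;e^{-(x-cm\sqrt\pi)^2/t-tp^2}\;e^{-2i\sqrt\pi\,crp}$$

to the Wigner function. Poisson summation gives

$$\sum_{r\equiv\mu+m}e^{-\pi tr^2-2i\sqrt\pi\,crp}=\frac1{2\sqrt t}\sum_j(-1)^{(\mu+m)j}\,e^{-(cp-j\sqrt\pi/2)^2/t}.$$

Because $c^2+t^2=1$, we have $tp^2+(cp-\ell)^2/t=t\ell^2+(p-c\ell)^2/t$ for every $\ell$. Combining $\mu=0,1$ with weights $1-q$ and $q$ gives Eq. (S7).

Define the following sums, each rewritten by Poisson summation:

$$\begin{aligned}\theta&=\sum_me^{-\pi tm^2}=t^{-1/2}\sum_ke^{-\pi k^2/t},\\ \theta_o&=\sum_{j\ \mathrm{odd}}e^{-\pi tj^2/4}=t^{-1/2}\sum_k(-1)^ke^{-\pi k^2/t},\\ \theta_-&=\sum_m(-1)^me^{-\pi tm^2}=t^{-1/2}\sum_ke^{-\pi(k+1/2)^2/t}.\end{aligned}$$

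Thus $0<\theta_o\le\theta$ and $\theta_->0$. As $t\to0$, $\theta_o/\theta\to1$ and $\theta_-/\theta\to0$.

The normalization is $Z=\theta^2+(1-2q)\theta_-\theta_o\ge\theta^2$. The triangle inequality then gives

$$\mathcal N(\rho_{q,t})\le\frac{\theta^2+(1-2q)\theta\theta_o}{Z}\le2-2q .$$

Both marginals of $W$ are mixtures of Gaussian peaks of variance $t/2$. In the $p$ marginal, the odd values of $j$ have total weight $(1-2q)\theta_-\theta_o/Z\to0$. In the $x$ marginal, the even values of $m$ have total weight

$$\frac{(\theta+\theta_-)\,[\theta+(1-2q)\theta_o]}{2Z}\ \to\ 1-q .$$

Each peak is offset from its lattice position by $1-c\le t^2$ times that position. The positions have mean square $O(1/t)$, so the offsets have mean square $O(t^3)$. The remaining claims follow. ∎

*Proof of Theorem 3.* The upper bound is Eq. (4) as $\delta\to0$.

For the lower bound, choose $q$ with $(2-2q)^n=\nu$ and use the probe $\rho_{q,t}^{\otimes n}$. By Lemma 3 it has $\mathcal N(\rho)\le\nu$. On each mode, measure $\hat x\bmod2\sqrt\pi$ and $\hat p\bmod\sqrt\pi$. These commute because $e^{i\sqrt\pi\hat x}$ and $e^{2i\sqrt\pi\hat p}$ do.

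Let $\Omega=\big([-\sqrt\pi,\sqrt\pi)\times[-\sqrt\pi/2,\sqrt\pi/2)\big)^n$, and report the outcome in $\Omega$. A displacement shifts the outcome by $\alpha$ modulo the periods. By Lemma 3, for fixed $\delta$ and $\alpha$ in the interior of $\Omega$, the success probability has lower limit at least $(1-q)^n$ as $t\to0$. Fatou's lemma gives

$$\mathcal A_n(\nu)\ge(2\pi)^n(1-q)^n=\pi^n\nu .\qquad ∎$$

## IV. Estimation at fixed energy with a Wigner-positive probe

*Proof of Theorem 1.* At $q=1/2$, Eq. (S7) is the probability density of $c\lambda+\xi$. Here $\lambda\in\sqrt\pi\,\mathbb Z^2$ has weights proportional to $e^{-t|\lambda|^2}$, and $\xi$ is an independent Gaussian with variance $t/2$ per coordinate.

Poisson summation shows that $\sum_{\ell\in\sqrt\pi\mathbb Z}e^{-t(\ell-a)^2}$ is largest at $a=0$. Completing the square, we obtain for real $\kappa$

$$\mathbb E\,e^{\kappa\lambda_j}\le e^{\kappa^2/4t},\qquad\text{and hence}\qquad\mathbb E\lambda_j^2\le\frac1{2t}.$$

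Therefore $2\langle\hat n\rangle+1=\langle\hat x^2+\hat p^2\rangle\le t+c^2/t=1/t$, which is the energy bound.

For integers $j,k$ we have $e^{2i\sqrt\pi j\hat x}e^{2i\sqrt\pi k\hat p}=e^{2i\sqrt\pi(j\hat x+k\hat p)}$, since the commutator phase is trivial. Comparing Fourier coefficients, the outcome distribution on any state with integrable Wigner function is that function folded modulo $\sqrt\pi\,\mathbb Z^2$. The functions $m_i$ are thus indicator functions, and $\mathcal N(M)=1$.

For our probe, the outcome is $\alpha+\eta$ modulo $\sqrt\pi\,\mathbb Z^2$, where $\eta=\xi-(1-c)\lambda$. Each coordinate satisfies $\mathbb Ee^{\kappa\eta_j}\le e^{v\kappa^2/2}$, because

$$\frac t2+\frac{(1-c)^2}{2t}=\frac{1-c}t=\big(\sqrt{E+1}-\sqrt E\big)^2=v .$$

It follows that $\mathbb E\eta_j^2\le v$ and $\mathbb P(|\eta_j|\ge d)\le2e^{-d^2/2v}$. If $|\eta_j|<d$, the error in coordinate $j$ is exactly $\eta_j$. Otherwise its square is at most $\pi$. Summing over both coordinates gives Eq. (3).

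For completeness, we derive the local benchmark. Absorb the reference displacement into the measurement, so that local unbiasedness holds at $\alpha=0$. Purify the probe and dilate the measurement. This gives a vector $\psi$ and commuting self-adjoint estimators $\hat X_1,\hat X_2$.

The operator $\hat Z=\hat X_1+i\hat X_2$ is normal, so $\|\hat Z\psi\|=\|\hat Z^\dagger\psi\|=\epsilon$, where $\epsilon^2$ is the error at $\alpha=0$. We have $D(\alpha)=e^{b\hat a^\dagger-\bar b\hat a}$ with $b=(\alpha_1+i\alpha_2)/\sqrt2$. Local unbiasedness means $\langle\hat Z\rangle_\alpha=\sqrt2\,b$ to first order, so

$$\sqrt2=\langle\hat Z^\dagger\psi|\hat a^\dagger\psi\rangle-\langle\hat a\psi|\hat Z\psi\rangle\le\epsilon\big(\sqrt{E+1}+\sqrt E\big).$$

This is $\epsilon^2\ge2v$. ∎

## V. The negativity cost of sensing many modes

*Proof of Theorem 4.* Centre the prior, and let $V_1$ be its variance per mode. Equation (5) reads

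$$\frac1n\ln\mathcal N(\rho_n)\ \ge\ h_1-\ln\pi-3\big(V_1\epsilon^2/n\big)^{1/3}.$$

Together with $\mathcal N(\rho_n)\ge1$, this proves the lower bound.

For achievability, choose $r\in[0,1]$ and $\Delta>0$ with $h_1+\Delta<\ln\pi+r\ln2$. We can take $r=0$ if $h_1<\ln\pi$. Let $k=\lceil rn\rceil$, and start from the probe

$$\rho_{0,t}^{\otimes k}\otimes\rho_{1/2,t}^{\otimes(n-k)},\qquad\text{for which}\quad\mathcal N(\rho)\le2^k .$$

Measure every momentum modulo $\sqrt\pi$. Measure the positions modulo $2\sqrt\pi$ on the first $k$ modes and modulo $\sqrt\pi$ on the others. The outcome is $\alpha+\xi$ modulo a lattice $L$ of covolume $2^k\pi^n$. The noise $\xi$ is independent of $\alpha$, and by Lemma 3 it tends to zero in probability as $t\to0$.

Now conjugate probe and measurement by the Gaussian unitary of a symplectic matrix $S$. The negativities are unchanged, and the outcome becomes $\alpha+S\xi$ modulo $SL$. It remains to choose $S$ and a decoder.

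Consider the typical set

$$B=\big\{\alpha:\ \mathsf p(\alpha)\ge e^{-n(h_1+\Delta)},\ |\alpha|^2\le n(V_1+1)\big\}.$$

Its volume satisfies $|B|\le e^{n(h_1+\Delta)}$, and $\mathbb P(\alpha\in B)\to1$ by the law of large numbers. The function $f(\lambda)=\mathbb P(\alpha\in B,\ \alpha+\lambda\in B)$ is continuous and compactly supported, and $\int f\le|B|$.

We choose $S$ by the averaging argument of Buser and Sarnak [21], which Harrington and Preskill [22] applied to grid codes. For $a>0$ let

$$S(x,p)=\big(ax,\ (p+Cx)/a\big),$$

where $C$ is symmetric with independent entries $C_{ij}$, $i\le j$, uniform in $[0,1)$. For nonzero $m\in\mathbb Z^n$, the map $C\mapsto Cm$ is a surjective homomorphism of tori. Hence $Cm$ is uniform modulo $\mathbb Z^n$.

For small $a$, the nonzero lattice points with $x=0$ are mapped outside the support of $f$. Therefore

$$\mathbb E_C\sum_{\lambda\in SL\setminus\{0\}}f(\lambda)=\frac{a^n}{\pi^{n/2}}\sum_{x\ne0}\int f(ax,p)\,dp\ \xrightarrow[a\to0]{}\ \frac{\int f}{2^k\pi^n},$$

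where $x$ runs over the position part of $L$ and the limit is that of a Riemann sum. So for each $n$ there is an $S$ with

$$\sum_{\lambda\in SL\setminus\{0\}}f(\lambda)\ \le\ \frac{e^{n(h_1+\Delta)}}{2^k\pi^n}+\frac1n .$$

The right side tends to zero as $n\to\infty$.

Let $G$ be the set of $\alpha\in B$ whose coset $\alpha+SL$ contains no other point of $B$. The union bound gives $\mathbb P(\alpha\in G)\to1$. The decoder outputs the point of the observed coset that lies in $B$ if there is exactly one, and outputs $0$ otherwise.

For fixed $n$ and $S$, the law of $\alpha+S\xi$ tends to that of $\alpha$ in total variation as $t\to0$, because translations are continuous in $L^1$. Choose $t=t_n$ small enough. Then, with probability $1-o(1)$, both $\alpha+S\xi\in G$ and $|S\xi|\le1$, and the error is at most $1$.

On the remaining event, $|\tilde\alpha-\alpha|^2\le2n(V_1+1)+2|\alpha|^2$. Since $|\alpha|^2/n\to V_1$ in mean, this event contributes $o(n)$ to $\epsilon^2$.

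The sequence is therefore faithful, with logarithmic negativity per mode at most $r\ln2+o(1)$. Taking the infimum over admissible $r$ proves Eq. (7). For $r=0$, the probes and measurements are Wigner positive. ∎

## References

[1] M. Frigerio, M. G. A. Paris, C. E. Lopetegui and M. Walschaers, arXiv:2504.01910.

[2] K. Matsumoto, J. Phys. A **35**, 3111 (2002).

[3] S. K. Yung, C. M. Yung, L. O. Conlon and S. M. Assad, arXiv:2511.14950.

[4] K. Duivenvoorden, B. M. Terhal and D. Weigand, Phys. Rev. A **95**, 012305 (2017).

[5] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[6] F. Hanamura, W. Asavanant, K. Fukui, S. Konno and A. Furusawa, arXiv:2102.05276.

[7] L. Labarca *et al.*, PRX Quantum **7**, 020301 (2026).

[8] C. H. Valahu *et al.*, *Quantum-enhanced multiparameter sensing in a single mode*, Sci. Adv. (2025).

[9] S. Abdullah, arXiv:2612.18141.

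[10] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[11] T. Matsuura, H. Yamasaki and M. Koashi, Phys. Rev. A **102**, 032408 (2020).

[12] L. García-Álvarez, A. Ferraro and G. Ferrini, arXiv:1911.12346; O. Hahn *et al.*, arXiv:2109.13018.

[13] M. Bradshaw, S. M. Assad and P. K. Lam, arXiv:1702.02271.

[14] R. Takagi and Q. Zhuang, Phys. Rev. A **97**, 062337 (2018).

[15] R. Takagi, B. Regula, K. Bu, Z.-W. Liu and G. Adesso, arXiv:1809.01672.

[16] A. Kenfack and K. Życzkowski, J. Opt. B **6**, 396 (2004); F. Albarelli, M. G. Genoni, M. G. A. Paris and A. Ferraro, Phys. Rev. A **98**, 052350 (2018).

[17] *Detecting bound and unbound entanglement in GKP states*, arXiv:2612.45406, Theorem 9.

[18] K. E. Cahill and R. J. Glauber, Phys. Rev. **177**, 1857 (1969).

[19] A. S. Holevo and R. F. Werner, Phys. Rev. A **63**, 032312 (2001).

[20] K. P. Seshadreesan, L. Lami and M. M. Wilde, arXiv:1706.09885, Theorem 24.

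[21] P. Buser and P. Sarnak, Invent. Math. **117**, 27 (1994).

[22] J. Harrington and J. Preskill, Phys. Rev. A **64**, 062301 (2001).
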